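# An elementary proof of the Schauder estimates for $Q$-valued elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Luchese's interior $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates for $Q$-valued quasilinear perturbations of the Laplace system. It covers every $\alpha<1/Q$ in dimension two and gives an explicit range of exponents in higher dimensions. It uses no multivalued Sobolev spaces, frequency function or regularity theory of minimisers. The main step is the mean value inequality for ordinary subharmonic functions.

## 1. Introduction

### The theorem

Let $n\ge2$ and $k,Q\ge1$. For a Euclidean space $E$, let $\mathcal A_Q(E)$ be the set of unordered tuples $T=\sum_{\ell=1}^Q[\![T_\ell]\!]$ of points of $E$, called the *atoms* of $T$. Put
$$\mathcal G(T,T')^2=\min_{\pi\in\mathfrak S_Q}\sum_\ell|T_\ell-T'_{\pi(\ell)}|^2,\qquad |T|^2=\sum_\ell|T_\ell|^2 .$$
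Affine maps act atom by atom. Hölder seminorms $[\,\cdot\,]_\alpha$ are taken in the metric $\mathcal G$.

As in [L1], a map $u$ into $\mathcal A_Q(\mathbb R^k)$ is $C^1$ if there is a continuous jet $j_1u=\sum[\![(u_\ell,Du_\ell)]\!]$ with $u=\sum[\![u_\ell]\!]$ and
$$\mathcal G\Big(u(x+h),\sum[\![u_\ell(x)+Du_\ell(x)h]\!]\Big)=o(|h|)\quad\text{at every }x.$$
It is $C^2$ if $j_1u$ is $C^1$. The derivatives of the entries $Du_\ell$ then define $j_2u=\sum[\![(u_\ell,Du_\ell,D^2u_\ell)]\!]$. We write $D^iu=\sum[\![D^iu_\ell]\!]$ and
$$\|u\|_{C^m}=\sum_{i\le m}\sup|D^iu|,\qquad \|u\|_{C^{m,\alpha}}=\|u\|_{C^m}+[D^mu]_\alpha .$$

We consider two systems on $B_1\subset\mathbb R^n$, with single-valued right-hand side $f$. Their coefficients are continuous functions of $\zeta=(x,a,P)\in B_1\times\mathbb R^k\times\mathbb R^{k\times n}$. A subscript $\ell$ means evaluation at $(x,u_\ell,Du_\ell)$. The inequalities below are required for $|P|,|P'|\le L$.

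**Case $m=1$.** Assume
$$|\mathscr E(\zeta)-\mathscr E(\zeta')|\le\varepsilon|P-P'|+\Lambda(|x-x'|^\beta+|a-a'|)|P|,\qquad |\mathscr B(\zeta)|\le\Lambda(|a|+|P|).$$
A *solution* is a weak solution of $\Delta u+\operatorname{div}\mathscr E+\mathscr B=f$. That is, for all $\Psi\in C^1_c(B_1\times\mathbb R^k;\mathbb R^k)$,
$$\int\sum_\ell\Big\{(Du_\ell+\mathscr E_\ell):D[\Psi(x,u_\ell)]+(f-\mathscr B_\ell)\cdot\Psi(x,u_\ell)\Big\}=0,\tag{1}$$
where $D[\Psi(x,u_\ell)]=D_x\Psi+D_a\Psi\,Du_\ell$. Put $\|f\|=\|f\|_{L^\infty(B_1)}$.

**Case $m=2$.** Assume $|\mathscr A^{ij}(x,a,0)|\le\varepsilon$ and
$$|\mathscr A^{ij}(\zeta)-\mathscr A^{ij}(\zeta')|\le\varepsilon|P-P'|+\Lambda(|x-x'|^\beta+|a-a'|),$$
$$|\mathscr C(\zeta)-\mathscr C(\zeta')|\le\Lambda\big(|a-a'|+|P-P'|+|x-x'|^\beta(|a|+|P|)\big).$$
A *solution* satisfies $\operatorname{tr}D^2u_\ell+\sum_{i,j}\mathscr A^{ij}_\ell D_{ij}u_\ell+\mathscr C_\ell=f$ at every point and for every $\ell$. Put $\|f\|=\|f\|_{C^{0,\alpha}(B_1)}$.

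These assumptions follow from hypotheses $(\star)$ and $(\star\star)$ of [L1] by the triangle inequality. Set
$$\delta(2,Q)=1/Q,\qquad \delta(n,Q)=(16nQ^3)^{-5n^2}\quad(n\ge3).$$

**Theorem 1.** *Let $m\in\{1,2\}$, $0<\alpha<\delta(n,Q)$, $\alpha\le\beta\le1$ and $0<L,\Lambda<\infty$. There are $\varepsilon_0>0$ and $C<\infty$, depending only on $n,k,Q,\alpha,\beta,L,\Lambda$, with the following property. If $\varepsilon\le\varepsilon_0$, then every solution $u\in C^{m,\alpha}(B_1,\mathcal A_Q(\mathbb R^k))$ with $|Du|\le L$ satisfies*
$$\|u\|_{C^{m,\alpha}(B_{1/2})}\le C\big(\|u\|_{L^2(B_1)}+\|f\|\big).$$

### Earlier work

Simon and Wickramasekera [SiW] proved $C^{1,\alpha}$ estimates for symmetric two-valued solutions of linear systems. Krummel [K] treated arbitrary multiplicity with a fixed branching axis.

Theorem 1 is the main result of Luchese [L1, Theorems 4.5 and 4.10]. There, for $n\ge3$, the range is $\alpha<\delta$ with an unspecified $\delta>0$ obtained by contradiction. His proof develops a $W^{2,2}$ theory of $Q$-valued maps and shows that the derivative of a harmonic one is Dirichlet-stationary. It then obtains a gap in the possible homogeneities from a monotonicity formula for matrix-valued measures, and deduces a Liouville theorem using Almgren's frequency function. Two separate blow-up arguments give the two estimates.

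The most direct alternative I know is due to Stanbury [St]. He shows that the derivative is Dirichlet minimising, so that the gap follows from Almgren's regularity theory. His exponent is independent of $k$ and equals $1/2$ when $Q=2$. For the passage to the estimates he refers to [L1]. Related regularity theorems, also based on multivalued Sobolev theory, appear in [L2] and [Lee].

### What is new

The contribution is the proof, which works with single-valued sums of separated groups of sheets, called blocks.

1. For $n\ge3$, the Liouville theorem is proved by a direct decay estimate for the sum of the $q$ largest values of a coordinate (Section 3). This replaces the Sobolev theory, the frequency function and the homogeneity gap. It also gives an explicit exponent, polynomial in $1/Q$, which is not claimed to be optimal.
2. One linear estimate (Section 4) gives both cases of Theorem 1. Only $D^mu$ is blown up, around a single atom, and the nonlinear equations are never rescaled.

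The proof occupies Sections 2–5 and uses no result of the papers above. Besides textbook analysis, it uses two classical facts.

- **Selection** [DGT]. A continuous map from an interval to $\mathcal A_Q(E)$ can be written as $\sum[\![g_\ell]\!]$ with continuous $g_\ell$. We call the $g_\ell$ its *sheets*.
- **Radó's theorem** [R, Chapter 12], needed only for $n=2$. A continuous function on an open subset of $\mathbb C$ that is holomorphic off its zero set is holomorphic.

Several ideas are borrowed. Reducing a Schauder estimate to a Liouville theorem is Simon's method [Si]. Lemma 5 combines a De Giorgi-type iteration with the Stein–Weiss inequality [StW], whose underlying linear algebra is also used in [L1, Lemma 3.15]. Lemmas 2(b) and 3 are counterparts of [L1, Lemmas 2.4 and 4.3], with different proofs.

## 2. Sheets and blocks

**Lemma 2.**

(a) *A sheet $g$ of a $Q$-valued map $G$ along a segment $[x,y]$ satisfies $|g(x)-g(y)|\le2Q[G]_\alpha|x-y|^\alpha$.*

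(b) *If $u$ is $C^1$, the sheets $(a_\ell,P_\ell)$ of $j_1u$ along $t\mapsto x+t\nu$ satisfy $\dot a_\ell=P_\ell\nu$.*

*Proof.* (a) The image of $g$ is connected. It is covered by the $Q$ closed balls of radius $[G]_\alpha|x-y|^\alpha$ about the atoms of $G(x)$.

(b) The points $a_\ell(t+\tau)$ are, in some order, $a_\ell(t)+\tau P_\ell(t)\nu+o(\tau)$. Call $t$ a crossing if $a_\ell(t)=a_{\ell'}(t)$ and $P_\ell(t)\nu\ne P_{\ell'}(t)\nu$ for some $\ell,\ell'$. If $t$ is not a crossing, continuity of $a_\ell$ gives $\dot a_\ell(t)=P_\ell(t)\nu$.

At a crossing, the number of distinct points among the $a_\ell$ has a strict local minimum. A function has at most countably many strict local minima. Since $P_\ell\nu$ is continuous, the claim follows from the mean value inequality, which allows a countable exceptional set. ∎

If $u$ is $C^2$, apply (b) to both $u$ and $j_1u$. This gives sheets $(a,P,S)$ of $j_2u$ with $\dot a=P\nu$ and $\dot P=S\nu$. We always use such sheets.

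Let $G$ be a continuous $Q$-valued map. A **block** of $G$ over an open set $W$ is a continuous $q$-valued map $G'$ such that $G=G'+G''$ on $W$, where $G''$ is continuous (possibly empty) and $G'(x),G''(x)$ never share an atom. Here $+$ denotes the union of tuples. The **sum** of the block is the vector sum of its atoms, a single-valued function. The following facts are immediate from continuity.

- The atoms close to a given atom of $G(x_0)$ form a block near $x_0$.
- A block of a block is a block.
- Along a segment in $W$, each sheet stays in $G'$ or stays in $G''$.
- If $\pi$ is linear, the atoms of $G$ lying over a block of $\pi G$ form a block of $G$.

In particular, a block of $D^mu$ determines a block of $j_mu$. Write $\sum'$ for summation over it. By Lemma 2(b),
$$w=\sum\nolimits'u_\ell\quad\text{is a classical }C^m\text{ function, and}\quad D^iw=\sum\nolimits'D^iu_\ell\quad(i\le m).\tag{2}$$
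Applied to the block about one atom of $D^2u(x_0)$, this shows that the atoms of $D^2u$ are symmetric.

The values in a block of $Du$ may cross the other values of $u$. The next lemma shows that the block still inherits the equation.

**Lemma 3.** *Let $u\in C^1$ satisfy (1) and $|Du|\le L$. For each block of $Du$ over a ball $W$,*
$$\operatorname{div}\sum\nolimits'(Du_\ell+\mathscr E_\ell)=\sum\nolimits'(f-\mathscr B_\ell)\quad\text{in }\mathcal D'(W).$$

*Proof.* Write the claim as $T:=\operatorname{div}X-b=0$. Here $X$ is continuous and $b$ is locally bounded. Let $d(x)$ be the least distance between a value $u_\ell(x)$ in the block and a value outside it.

Near a point where $d>0$, test (1) with $\varphi(x)\chi(a)$, where $\chi=1$ near the values in the block and $\chi=0$ near the others. This gives $T=0$ on $\{d>0\}$, and finishes the proof if the block is all of $Du$. Otherwise $d$ is $2L$-Lipschitz, by Lemma 2(b).

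Fix $x_0\in W$. Choose a unit vector $\nu$ and $\kappa>0$ such that $|(P-P')\nu|\ge3\kappa$ for all distinct atoms $P,P'$ of $Du(x_0)$. Let $B$ be a small ball about $x_0$, and consider a chord of $B$ parallel to $\nu$. Along it, each sheet $P_\ell$ stays within $\kappa$ of one atom of $Du(x_0)$. If $\ell$ is in the block and $\ell'$ is not, the two corresponding atoms are distinct.

The derivative of $c=a_\ell-a_{\ell'}$ therefore stays within $2\kappa$ of a fixed vector of length at least $3\kappa$. Hence $|c(t)-c(t')|\ge\kappa|t-t'|$, and $\{|c|\le\eta\}$ has length at most $2\eta/\kappa$. By Fubini's theorem,
$$|B\cap\{d\le\eta\}|\le C\eta .$$

Let $\phi_\eta$ be a standard mollifier. On compact subsets of $B$, the function $T*\phi_\eta$ vanishes outside $\{d\le2L\eta\}$, a set of measure $O(\eta)$. It is also uniformly $o(1/\eta)$, because
$$T*\phi_\eta(x)=\int\big(X(y)-X(x)\big)D\phi_\eta(x-y)\,dy-b*\phi_\eta(x).$$
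So $T*\phi_\eta\to0$ in $L^1_{\rm loc}(B)$, and $T=0$ in $B$. ∎

## 3. The Liouville theorem

A *harmonic gradient* is a single-valued vector field that is locally the gradient of a harmonic function. Equivalently, it is continuous, curl-free and divergence-free in the sense of distributions.

A **harmonic field** is a continuous map into $\mathcal A_Q(\mathbb R^n)$ all of whose block sums are harmonic gradients. Each block of a harmonic field is a harmonic field. So is the field obtained by subtracting the average from every atom.

**Theorem 4.** *Let $0<\alpha<\delta(n,Q)$. A harmonic field $G:\mathbb R^n\to\mathcal A_Q(\mathbb R^n)$ with $|G(x)|\le C(1+|x|)^\alpha$ is constant.*

### Proof for $n=2$

Identify each atom $(G_\ell^1,G_\ell^2)$ with $g_\ell=G_\ell^1-iG_\ell^2$, so that block sums are holomorphic. We claim that the power sums $\sum_\ell g_\ell^{\,j}$, $j\ge1$, of a harmonic field on any open set are holomorphic.

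We use induction on $Q$. By the binomial formula we may assume that the average is zero. Near a point where $G\ne Q[\![0]\!]$, the field splits into two blocks, so the power sums are holomorphic there by induction. At all other points they vanish. Radó's theorem proves the claim.

For $j\le Q$, the $j$th power sum is now an entire function of growth $O(|z|^{j\alpha})$ with $j\alpha<1$. It is therefore constant. These $Q$ power sums determine $G$. ∎

### Proof for $n\ge3$

Put $p=1-1/n$. We first recall the inequality of Stein and Weiss:
$$|H|^p\text{ is subharmonic for every harmonic gradient }H.\tag{3}$$
Indeed, $DH$ is symmetric and trace-free. Each eigenvalue $\lambda$ thus satisfies $\lambda^2\le(n-1)(|DH|^2-\lambda^2)$, that is, $\lambda^2\le p|DH|^2$. Where $H\neq0$, it follows that
$$\Delta|H|^p=p|H|^{p-2}\big(|DH|^2-(2-p)\,|D|H||^2\big)\ge p(1-p)^2|H|^{p-2}|DH|^2\ge0 .$$
At zeros of $H$ the sub-mean-value inequality is trivial.

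The key lemma concerns single-valued functions only. It depends on the fact that $p<1$.

**Lemma 5.** *Let $0<\gamma\le1/3$, $s=(\gamma/16)^n$ and $\theta=\exp(-s^{-4n-2})$. Let $h\le0$ be continuous on $B_R$. Suppose that on $U=\{h>-\gamma\}$ we have $h=H_i-c$, where $c$ is a constant and $H_i$ is a component of a harmonic gradient $H$ on $U$ with $|H|\le1$. If $B_{\theta R}\not\subset U$, then $h<-s$ on $B_{\theta R}$.*

*Proof.* We may take $R=1$. Choose an $s^2$-net in the closed unit ball of $\mathbb R^n$ with $N\le(3/s^2)^n$ points. For each point $A$ of the net, put
$$f_A=\Big(h+\frac\gamma2|H-A|^p-s\Big)_+\ \text{ on }U,\qquad f_A=0\ \text{ on }B_1\setminus U.$$
By (3), $f_A$ is subharmonic on $U$. Since $|H-A|^p\le2$, it vanishes on the open set $\{h<-\gamma+s\}$. So $f_A$ is continuous and subharmonic on $B_1$, with $0\le f_A\le1$. Since $s^{2p}\le s$, at each point at least one $f_A$ vanishes.

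Let $r\le1/3$. Some $f_A$ vanishes on at least a fraction $1/N$ of $B_r$. For $x\in B_r$ we have $B_r\subset B_{2r}(x)\subset B_{3r}$, so the mean value inequality gives, for this $A$,
$$\sup_{B_r}f_A\le(1-2^{-n}/N)\sup_{B_{3r}}f_A .$$
Hence $\prod_A\sup_{B_{3^{-j}}}f_A\le(1-2^{-n}/N)^j$. For $j=\lceil2^nN^2\log(1/s)\rceil$ this is at most $s^N$. Also $j\le18^ns^{-4n-1}$ and $s\le48^{-n}$, so $3^{-j}\ge\theta$. Thus there is one $A$ with $f_A\le s$ throughout $B_\theta$.

At each point of $B_\theta$ where $h\ge-2s$, we conclude that
$$|H-A|^p\le8s/\gamma=s^p/2,\qquad\text{and so}\qquad|H-A|<s/2 .$$
Since $h=H_i-c$ at these points, $h$ cannot take both values $-2s$ and $-s$ in $B_\theta$. But $h\le-\gamma<-2s$ somewhere in $B_\theta$. By the intermediate value theorem, $h<-s$ on $B_\theta$. ∎

We now prove Theorem 4 by induction on $Q$, noting that $\delta(n,Q)$ decreases in $Q$. The average of $G$ is harmonic and grows sublinearly, so it is constant. Subtract it. This settles $Q=1$.

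For $1\le i\le n$ and $0\le q\le Q$, let $\sigma_{i,q}(x)$ be the sum of the $q$ largest $i$th coordinates of the atoms of $G(x)$. These functions are continuous and nonnegative, and $\sigma_{i,0}=\sigma_{i,Q}=0$. For $0<q<Q$, the gap between the $q$th and $(q+1)$st largest coordinates is
$$\Gamma_{i,q}=2\sigma_{i,q}-\sigma_{i,q-1}-\sigma_{i,q+1}\ge0 .$$
Over $\{\Gamma_{i,q}>0\}$, the top $q$ atoms form a block.

If some gap never vanishes, then $G$ splits into two blocks over $\mathbb R^n$, and we are done by induction. Otherwise, choose $R_0$ so that every gap has a zero in $B_{R_0}$. Put
$$M_{i,q}(R)=\sup_{B_R}\sigma_{i,q},\qquad M(R)=\sum_{i,q}M_{i,q}(R).$$
The $i$th coordinate of a sum of any $q$ atoms lies between $-\sigma_{i,Q-q}$ and $\sigma_{i,q}$. So on $B_R$ every such sum has norm at most $M(R)$.

Let $\gamma=1/(nQ^3)$ and take $s,\theta$ from Lemma 5, so that $\delta=\delta(n,Q)=s^{5n}$. We claim that
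$$M(\theta R)\le(1-s)M(R)\qquad\text{whenever }\theta R\ge R_0.\tag{4}$$
Fix $R$ and assume $M=M(R)>0$. There are $i$ and $0<q<Q$ with
$$2M_{i,q}-M_{i,q-1}-M_{i,q+1}\ge2\gamma M.\tag{5}$$
Otherwise each sequence $q\mapsto M_{i,q}-\gamma Mq(Q-q)$ would be convex and zero at both ends. This would give $M_{i,q}\le\gamma MQ^2/4$ and, on summing, $M\le M/4$.

Put $h=(\sigma_{i,q}-M_{i,q})/M\le0$ on $B_R$. By (5), $\Gamma_{i,q}>0$ on $U=\{h>-\gamma\}$. In particular $B_{\theta R}\not\subset U$. On $U$, let $H$ be the sum of the top $q$ atoms, divided by $M$. This is a harmonic gradient with $|H|\le1$ and $h=H_i-M_{i,q}/M$. Lemma 5 gives
$$M_{i,q}(\theta R)\le M_{i,q}(R)-sM(R).$$
The other terms of $M$ are nondecreasing in the radius, so (4) follows.

Finally, $1-s\le\exp(-s^{n-2})=\theta^\delta$. For $R\ge R_0$, iteration of (4) gives
$$M(R)\le\theta^{j\delta}M(\theta^{-j}R)\le C_R\,\theta^{j(\delta-\alpha)}\longrightarrow0\qquad(j\to\infty).$$
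Hence $G=Q[\![0]\!]$. ∎

## 4. One linear estimate

Fix $0<\alpha<\delta(n,Q)$. Let $G$ be a continuous map from a ball $B$ to $\mathcal A_Q(\mathbb R^{N\times n})$. We say that $G$ has **defect at most $K$** if the sum $V$ of every block over every ball $W\subset B$ satisfies, row by row and in the sense of distributions,
$$\operatorname{curl}V=0,\qquad\operatorname{div}V=\operatorname{div}Y+b$$
for some $Y,b$ with $[Y]_{\alpha;W}+\|b\|_{L^\infty(W)}\le K$.

**Proposition 6.** *There is $R=R(n,N,Q,\alpha)\ge2$ with the following property. If $G$ has defect at most $K$ on a ball $B\subset B_1$, and $B_{R|x-y|}(x)\subset B$, then*
$$\mathcal G(G(x),G(y))\le\big(\tfrac14[G]_{\alpha;B}+RK\big)|x-y|^\alpha .$$

*Proof.* Suppose not. For each $R=j\ge2$ take a counterexample $G_j,K_j,x_j,y_j$. Put $r_j=|x_j-y_j|\le1$ and $\lambda_j=\mathcal G(G_j(x_j),G_j(y_j))$. Some sheet of $G_j$ along $[x_j,y_j]$ has endpoints at distance at least $\lambda_j/\sqrt Q$. Let $P_j$ be its initial value, and set
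$$F_j(z)=\frac{G_j(x_j+r_jz)-P_j}{\lambda_j},\qquad z\in B_j .$$
Then $[F_j]_\alpha\le4$, the defect of $F_j$ is at most $r_j^\alpha K_j/\lambda_j\le1/j$, and $0$ is an atom of $F_j(0)$. Following the chosen sheet shows that
$$\text{every number in }[0,Q^{-1/2}]\text{ is the norm of an atom of }F_j\text{ somewhere in }\overline B_1.\tag{6}$$

Pass to a subsequence along which $q\ge1$ atoms of $F_j(0)$ stay bounded and the others tend to infinity. By the Hölder bound, on each fixed ball $q$ atoms of $F_j$ are uniformly bounded and the others tend uniformly to infinity. For large $j$, optimal matchings do not mix the two groups. So the bounded atoms form a block $F_j'$ with $[F'_j]_\alpha\le4$.

By Arzelà–Ascoli, a subsequence of $F'_j$ converges locally uniformly to a $q$-valued map $F$ on $\mathbb R^n$ with $[F]_\alpha\le4$. Property (6) passes to $F$.

Consider a block of $F$. Over a small enough ball, its atoms and the remaining atoms lie in two disjoint compact sets. There it is a uniform limit of blocks of $F'_j$, which are blocks of $F_j$. The defects tend to zero, so its sum is curl-free and divergence-free.

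Each row of $F$ is therefore a harmonic field, and is constant by Theorem 4. So the atoms of $F$ range over a finite set. This contradicts (6) for $F$. ∎

## 5. Proof of Theorem 1

Assume $\varepsilon\le1$. For $1/2\le t\le1$ put
$$\Phi(t)=[D^mu]_{\alpha;B_t},\qquad\Theta(t)=\|u\|_{C^m(B_t)}.$$

**Step 1: interpolation.** Let $x\in B_t$, and let $T$ be the Taylor polynomial defined by an atom of $j_mu(x)$. Follow a sheet from this atom to $y\in B_t$. Lemma 2 and Taylor's formula give
$$|T(y)|\le|u(y)|+C\Phi(t)|y-x|^{m+\alpha}.$$
For $0<\rho\le1/2$, the point $x$ lies in a ball of radius $\rho$ contained in $B_t$. Take the $L^2$ mean over this ball. Equivalence of norms on polynomials of degree at most $m$ gives
$$\rho^i|D^iT(x)|\le C\big(\rho^{-n/2}\|u\|_{L^2(B_1)}+\rho^{m+\alpha}\Phi(t)\big),\qquad i\le m.$$
Hence
$$\Theta(t)\le C\rho^\alpha\Phi(t)+C\rho^{-m-n/2}\|u\|_{L^2(B_1)}.\tag{7}$$

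If $m=2$, put $M=\sup_{B_t}|D^2u|$. The same argument, starting from $|DT(y)|\le L+C\Phi(t)|y-x|^{1+\alpha}$, gives $\rho M\le C_0(L+\rho^{1+\alpha}\Phi(t))$. Either $M\le4C_0L$, or we may take $\rho=2C_0L/M$. In both cases,
$$M^{1+\alpha}\le C(\Phi(t)+M).\tag{8}$$

**Step 2: the defect.** We show that $D^mu$ has defect at most
$$K=C_1\varepsilon\Phi(t)+C(\Theta(t)+\|f\|)\tag{9}$$
on $B_t$, with constants independent of $\varepsilon$. Take a block over a ball $W\subset B_t$. By (2), its sum is $D^mw$, whose rows are curl-free. We estimate Hölder seminorms by following sheets along a segment in $W$, of length $r\le2$. By Lemma 2, $u_\ell$ changes by at most $\min(L,\Theta(t))\,r$, and $D^mu_\ell$ changes by at most $2Q\Phi(t)r^\alpha$.

If $m=1$, Lemma 3 allows us to take $Y=-\sum'\mathscr E_\ell$ and $b=\sum'(f-\mathscr B_\ell)$. Each $\mathscr E_\ell$ changes by at most $(2Q\varepsilon\Phi(t)+C\Theta(t))r^\alpha$, and $|b|\le Q(\|f\|+\Lambda\Theta(t))$. This proves (9) with $C_1=2Q^2$.

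If $m=2$, summing the equation over the block gives
$$\Delta w=g:=\sum\nolimits'\Big(f-\sum_{i,j}\mathscr A_\ell^{ij}D_{ij}u_\ell-\mathscr C_\ell\Big).$$
The row $D(D_iw^a)$ of $D^2w$ has divergence $\operatorname{div}(g^ae_i)$, so it suffices to bound $[g]_{\alpha;W}$.

Along the segment, $Du_\ell$ changes by at most $\min(2L,Mr)\le CM^\alpha r^\alpha$. Thus $\mathscr A_\ell^{ij}$ changes by at most $C(1+\varepsilon M^\alpha)r^\alpha$, and $\mathscr C_\ell$ changes by at most $C\Theta(t)r^\alpha$. Since $|\mathscr A_\ell^{ij}|\le\varepsilon(1+L)$, we get
$$[g]_{\alpha;W}\le C\big(\|f\|+\varepsilon\Phi(t)+\varepsilon M^{1+\alpha}+\Theta(t)\big).$$
Now (8) gives (9).

**Step 3: absorption.** Let $1/2\le t'<t\le1$ and $x,y\in B_{t'}$. If $R|x-y|\le t-t'$, apply Proposition 6 to $D^mu$ on $B_t$. Otherwise use $\mathcal G(D^mu(x),D^mu(y))\le2\Theta(t)$. Together these give
$$\Phi(t')\le\big(\tfrac14+RC_1\varepsilon\big)\Phi(t)+C(t-t')^{-\alpha}\Theta(t)+C\|f\|.$$
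Choose $\varepsilon_0=\min\{1,1/(8RC_1)\}$, and insert (7) with $\rho=c(t-t')$ for a small constant $c$. With $\kappa=m+\alpha+n/2$ and $I=\|u\|_{L^2(B_1)}+\|f\|$, we obtain
$$\Phi(t')\le\tfrac12\Phi(t)+C(t-t')^{-\kappa}I .$$
Iterate this along $t_i=1-\tau^i/2$, where $\tau^\kappa=3/4$:
$$\Phi(1/2)\le2^{-i}\Phi(1)+CI\sum_{j<i}(2/3)^j .$$
Since $\Phi(1)<\infty$, it follows that $\Phi(1/2)\le CI$. Finally, (7) gives $\Theta(1/2)\le CI$. This proves Theorem 1. ∎

## 6. Complements

### Stationary graphs

For $m=1$, our $\varepsilon_0$ depends only on $n,k,Q,\alpha$. A map with stationary graph satisfies (1) with $\mathscr B=f=0$ and
$$\mathscr E(P)=D_P\sqrt{\det(\mathrm{Id}+P^TP)}-P.$$
Since $D\mathscr E(0)=0$, Theorem 1 applies once $L$ is small. Thus $C^{1,\alpha}$ stationary graphs of small slope satisfy
$$\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\|u\|_{L^2(B_1)}.$$

This estimate is the only input from Schauder theory to the applications in [L1, Section 5]. These are the small-slope Bernstein theorem and, together with [KMW], the bound $n-2$ on the dimension of the branch set. Those deductions are unchanged, and we do not repeat them.

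### Larger exponents

In [L1], the homogeneity gap restricts $\alpha$ only through a Liouville theorem for multivalued harmonic functions. Our argument applies to every exponent for which that theorem holds, so working with harmonic fields loses nothing. This is not needed for Theorem 1.

**Proposition 7.** *Let $0<\alpha<1$. Suppose that every $C^1$ weak solution $v:\mathbb R^n\to\mathcal A_q(\mathbb R)$, $q\le Q$, of $\Delta v=0$ with $[Dv]_\alpha<\infty$ has constant derivative. Then the conclusion of Theorem 1 holds for this $\alpha$.*

*Proof.* We used $\alpha<\delta$ only to show that the rows of the limit $F$ in Proposition 6 are constant, and we applied that proposition only to $G=D^mu$. It suffices to show that, in this case, each row of $F$ is the derivative of a weak solution.

By Lemma 2(b), a block of the derivative of a $C^1$ map is the derivative of a $C^1$ map. So a given row of $F_j'$ equals $Dv_j$ for a scalar $q$-valued map $v_j$. Along a subsequence, group the atoms of $v_j(0)$ according to whether their distances stay bounded. On each fixed ball, these groups determine blocks of $v_j$ for large $j$. Subtracting a constant from each block makes $v_j(0)$ bounded and leaves $Dv_j$ unchanged.

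By Lemma 2, the jets $j_1v_j$ are now locally bounded and equicontinuous, with Taylor remainders at most $C|h|^{1+\alpha}$. Passing to the limit, the given row of $F$ equals $Dv$ for a $C^1$ map $v$.

It remains to show that a $C^1$ map $v$ is a weak solution whenever $Dv$ is a harmonic field. We use induction on $q$, on arbitrary open sets. The average of $v$ is harmonic, and we may subtract it. The function $\mu=\max_\ell|Dv_\ell|$ is subharmonic, since at each point it is touched from below by the norm of a block average. In particular $\mu\in W^{1,1}_{\rm loc}$.

Given a test function $\psi$, put
$$X=\sum_\ell\psi(x,v_\ell)Dv_\ell,\qquad b=\sum_\ell Dv_\ell\cdot D[\psi(x,v_\ell)].$$
On $\{\mu>0\}$ the field $Dv$ splits locally, so $\operatorname{div}X=b$ there by induction. Take a smooth $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Since $|X|\le C\mu$,
$$\Big|\int\chi(\mu/\eta)\,b\Big|\le C\int_{\operatorname{spt}X\cap\{\eta<\mu<2\eta\}}|D\mu|\longrightarrow0\qquad(\eta\to0).$$
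As $b=0$ on $\{\mu=0\}$, we get $\int b=0$, which is the weak equation. ∎
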